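# On exact posterior contraction rates of parameters in Bayesian mixture modeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior distribution of the mixing measure when the data come from a finite mixture with an unknown number of components. For a mixture of finite mixtures prior we prove, at every true mixing measure, that the posterior selects the right number of components, contracts at rate $n^{-1/2}$ with no logarithmic factor, and obeys the same Bernstein–von Mises theorem as if that number were known. First-order identifiability suffices, and the parameter space need not be compact. Selection holds almost surely for analytic kernels, but this can fail for $C^\infty$ kernels. For a Dirichlet process prior we also obtain the exact rate $n^{-1/2}$, under a tail condition, and show that the surplus atoms carry mass of exactly this order. For location-scale Gaussian kernels, where the tail condition can fail and infinite mixtures are not identifiable, we obtain the rate $n^{-1/2+\delta}$ for every $\delta>0$.

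## 1 Introduction

A Bayesian who does not know the number of mixture components usually takes one of two routes. The first puts a prior on that number and leads to the mixture of finite mixtures (MFM). The second puts a Dirichlet process (DP) prior on the mixing measure. Suppose that the true mixing measure $G_0$ has $k_0<\infty$ atoms. Three questions arise: (I) does the posterior find $k_0$ at the given $G_0$, rather than at almost every $G_0$; (II) does ignorance of $k_0$ cost any accuracy; and (III) what changes when the prior insists on infinitely many atoms?

### 1.1 Parametric priors

The first main theorem of Guha, Ho and Nguyen [5] gives the MFM posterior the Wasserstein rate $(\log n/n)^{1/2}$ on a compact parameter space, and asserts almost sure recovery of $k_0$. The recovery step, on which the rate depends, uses Doob's theorem. It therefore covers only almost every $G_0$.

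Theorem 3.1 below removes the logarithm, the exceptional set and the compactness assumption, and identifies the limit of the posterior. Proposition 3.1 shows that the almost sure assertion, read for every $G_0$, is false under the hypotheses of [5]. It becomes true, with a polynomial rate, for analytic or second-order identifiable kernels.

### 1.2 Nonparametric priors

For the DP, the best rate we know of is Ascolani's $n^{-1/2+\delta}$, for smooth location kernels on a compact parameter space [1]. Theorem 3.2 replaces it by the exact rate $n^{-1/2}$ for a wider class of kernels. It also gives the rate $n^{-1/2+\delta}$ for Gaussian mixtures with unknown means and covariances. In that model $G_0$ is not identifiable among all mixing measures, since a Gaussian law is itself a mixture of narrower ones.

### 1.3 Further remarks

Comparing an evidence lower bound with the prior mass of nearly true measures is the strategy of [3, 16], and of [6, 1] for the DP. Finitely many test functions are used in [11] for Bayes factors and in [20] for estimating mixing measures. The use of analytic geometry is in the spirit of [19], and the tilting of the gamma process is classical [17]. What we add are prior mass bounds that lose no logarithm and are uniform in the number of components. They replace entropy estimates and global inverse inequalities.

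Section 2 gives the setting, Section 3 the results and Section 4 the main proofs. The appendices prove the two propositions of Sections 2 and 3.

**Notation.** We write $h^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2d\mu$ and $\Pi_n=\Pi(\cdot\mid X_1,\dots,X_n)$. The constants $c,C>0$ may depend on $G_0$, the kernel and the prior, and may change between lines. Stochastic orders refer to the true law $P_0$.

## 2 Preliminaries

**Mixture model.** Let $\Theta\subset\mathbb R^d$ be a Borel set. For $\theta\in\Theta$ let $F_\theta$ be a law on $\mathbb R^{d_0}$ with density $f_\theta$ with respect to a $\sigma$-finite measure $\mu$. Put $p_\nu=\int f_\theta\,\nu(d\theta)$. The data are i.i.d. with density $p_0=p_{G_0}$, where $G_0=\sum_{i\le k_0}p_i^0\delta_{\theta_i^0}$ has $k_0$ distinct atoms in the interior of $\Theta$. Set
$$D=k_0(d+1)-1,\qquad p_*=\min_i p_i^0>0.$$

**Wasserstein distance.** Besides the first-order Wasserstein distance $W_1$, we use
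$$\mathcal D(G)=\inf_{\theta_1,\dots,\theta_{k_0}\text{ distinct}}\ \sum_{i\le k_0}\big(|G\{\theta_i\}-p_i^0|+\|\theta_i-\theta_i^0\|\big).$$
Let $R(G)$ be the mass outside the $k_0$ heaviest atoms of $G$. Then $R\le\mathcal D$. If $\Theta$ is bounded, then $W_1(G,G_0)\le C\mathcal D(G)$.

**Features and identifiability.** Let $\mathcal C$ be the continuous functions on $\mathbb R^{d_0}$ that are constant outside a compact set. A *feature map* is a map $\Phi(\theta)=\int\phi\,dF_\theta$ with $\phi\in\mathcal C^m$ for some $m$. We write
$$\Phi(\nu)=\int\Phi\,d\nu,\qquad \Delta(G)=\|\Phi(G)-\Phi(G_0)\|.$$

Let $\bar\Theta$ be the weak closure of $\{F_\theta\}$ among the laws on $\mathbb R^{d_0}\cup\{\infty\}$. It is compact and metrizable, and feature maps are continuous on it. Linear independence of finitely many signed measures is always witnessed by finitely many functions in $\mathcal C$.

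- **(K.1)** The map $\theta\mapsto F_\theta$ embeds $\Theta$ homeomorphically in $\bar\Theta$. No point of $\bar\Theta\setminus\Theta$ is absolutely continuous with respect to $\mu$. The $F_\theta$, $\theta\in\Theta$, are linearly independent.
- **(K.2)** Some feature map is $C^1$ near the true atoms and makes the $D+1$ vectors $\Phi(\theta_i^0),\partial_j\Phi(\theta_i^0)$ linearly independent. Moreover, $h(f_\theta,f_{\theta_i^0})\le C\|\theta-\theta_i^0\|$ near each $\theta_i^0$.
- **(K.3)** There are $c,N>0$ and a feature map, $C^2$ near the true atoms, with the following property. For all $\theta_i$ near $\theta_i^0$ and all $\theta\in\Theta$, the matrix with the $D+2$ columns $\Phi(\theta_i),\partial_j\Phi(\theta_i),\Phi(\theta)$ has smallest singular value at least $c\min\{1,\min_i\|\theta-\theta_i\|\}^N$.

The kernel is *identifiable in order $r$* if its $\theta$-derivatives of orders $0,\dots,r$ at distinct points are linearly independent.

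**Proposition 2.1.** *Assume (K.1), and let $\theta\mapsto f_\theta\in L^1(\mu)$ be $C^2$ near the true atoms. Then (K.3) holds if either*

*(i) the kernel is identifiable in order two, or*

*(ii) it is identifiable in order one, and all feature maps are real-analytic near the true atoms.*

The full Gaussian family $N(m,\Sigma)$ satisfies (K.1)–(K.3) at every $G_0$. Indeed, it is analytic and identifiable in order one [8], and its limit points are the degenerate Gaussian laws and $\delta_\infty$.

## 3 Posterior contraction under well-specified regimes

### 3.1 Prior results

For the MFM, Miller [12] proves consistency at Lebesgue-almost every $G_0$ under very weak conditions. Chambaz and Rousseau [3] obtain pointwise error bounds for order estimators on compact parameter spaces, under second-order conditions. They treat a bounded order or a sequential estimator. Rousseau and Mengersen [16] study a fixed overfitted order. Ohn and Lin [15] use priors that depend on $n$, and their rates carry logarithmic factors.

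For the DP, Nguyen's general rate [14] is logarithmic for Gaussian location kernels. Hairault, Robert and Rousseau [6] bound the evidence from above. Ascolani [1] proves the evidence lower bound $n^{-(D+\gamma)/2}$, where $\gamma$ is the concentration parameter, and the rate $n^{-1/2+\delta}$. His argument uses an inverse inequality specific to location mixtures.

All rates below are pointwise in $G_0$. Uniform rates are necessarily slower [7].

### 3.2 Optimal posterior contraction via a parametric Bayesian mixture

Draw $K\sim q$. Given $K=k$, draw the weights from $\mathrm{Dirichlet}_k(\gamma_k/k,\dots,\gamma_k/k)$ and, independently, the atoms i.i.d. from $H$.

- **(Q.1)** $H$ has no atoms. Near each $\theta_i^0$ it has a bounded density $g$, and $H(B(\theta_i^0,r))\ge cr^d$ for small $r$.
- **(Q.2)** $q_{k_0}>0$, $\inf_k\gamma_k>0$, and $\sum_kq_k\gamma_k^m<\infty$ for all $m$.

For the choice $\gamma_k=\gamma$ of [5], any $q$ with $q_{k_0}>0$ is allowed. The choice $\gamma_k=\gamma k$ of [13] is allowed with Poisson or geometric $q$.

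**Theorem 3.1.** *Assume (K.1), (K.2), (Q.1) and (Q.2).*

*(a) $\Pi_n(K=k_0)\to1$ in probability.*

*(b) For every $M_n\to\infty$, $\ \Pi_n\big(W_1(G,G_0)>M_n/\sqrt n\big)\to0$ in probability.*

*(c) Suppose that at the true atoms the kernel is differentiable in quadratic mean and $g$ is continuous and positive. Let $u\in\mathbb R^D$ list the free weights and the atoms, matched to those of $G_0$ (arbitrarily when $K\ne k_0$). Let $\dot\ell$ and $I_0$ be the score and information of the $k_0$-component model at the true value $u_0$. Then, in probability,*
$$\Big\|\Pi_n\big(\sqrt n(u-u_0)\in\cdot\big)-N\Big(n^{-1/2}\sum_{i\le n}I_0^{-1}\dot\ell(X_i),\ I_0^{-1}\Big)\Big\|_{TV}\to0.$$

*(d) If (K.3) holds, there is $a>0$ such that $\Pi_n(K\ne k_0)=O(n^{-a})$ almost surely.*

By (c), the rate in (b) is exact. The next result shows that (d) needs an extra hypothesis.

**Proposition 3.1.** *There is a $C^\infty$ kernel on $\Theta=[-1,1]$, with $1/2\le f_\theta\le3/2$ on $[0,1]$, such that for $G_0=\delta_0$, uniform $H$, $\gamma_k=\gamma$ and any positive $q$:*

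- *conditions (P.1)–(P.4) of [5] and the hypotheses of Theorem 3.1(a)–(c) hold;*
- *$\liminf_n\Pi_n(K=1)=0$ almost surely.*

**Further remarks.** For compact $\Theta$, condition (P.1) of [5] implies (K.1) and the first half of (K.2). The Hellinger bound in (K.2) and the upper bound on $g$ are not listed in the theorem of [5], but its proof uses both. Its moment condition (P.3) is not needed here. Theorem 3.1 covers multivariate Gaussian mixtures with a normal-inverse-Wishart base measure, without any truncation.

### 3.3 Dirichlet process mixtures and a posteriori processing

Now let $G\sim\mathrm{DP}(\gamma H)$, with any $\gamma>0$. The tail condition is

- **(Q.3)** $\displaystyle\int\log\Big(\int f_\theta^2/p_0\,d\mu\Big)H(d\theta)<\infty$.

**Theorem 3.2.** *Assume (K.1), (K.2) and (Q.1). The following limits hold in probability.*

*(a) $\Pi_n(U)\to1$ for every weak neighborhood $U$ of $G_0$.*

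*(b) If (K.3) and (Q.3) hold, then for every $M_n\to\infty$,*
$$\Pi_n\Big(\frac1{M_n\sqrt n}\le R(G)\le\mathcal D(G)\le\frac{M_n}{\sqrt n}\Big)\to1 .$$

*(c) For the full Gaussian family $N(m,\Sigma)$, without (Q.3), $\Pi_n\big(\mathcal D(G)\le n^{-1/2+\delta}\big)\to1$ for every $\delta>0$.*

Location kernels are identifiable in every order for which they are smooth, by Fourier transformation, so (b) covers the kernels of [1]. For Gaussian location mixtures, (Q.3) only requires $H$ to have a second moment.

**Further remarks.** In case (b), take any $\omega_n\to0$ with $\sqrt n\,\omega_n\to\infty$. Delete the atoms of weight at most $\omega_n$ and renormalize. By the bound on $\mathcal D$, with posterior probability tending to one the result has exactly $k_0$ atoms and $W_1$ error at most $M_n/\sqrt n$. So the merging steps of the Merge-Truncate-Merge algorithm [5] are asymptotically unnecessary.

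We have not been able to remove $\delta$ in Theorem 3.2(c), and the exponent in Theorem 3.1(d) is not optimized. Misspecified models are not treated here.

## 4 Proofs of key results

### 4.1 General framework

Put $\mathcal L_n(G)=\prod_{i\le n}p_G(X_i)/p_0(X_i)$ and $Z_n(E)=\int_E\mathcal L_n\,d\Pi$. Both are nonnegative supermartingales under $P_0$. We have $\Pi_n(E)=Z_n(E)/Z_n$, where $Z_n$ is the integral over the whole space.

**Lemma 4.1.** *With probability at least $1-6\eta$,*
$$\min_{m\le n}Z_m\ge\tfrac14\,\Pi\big(h(p_G,p_0)\le\eta/\sqrt n\big).$$

*Proof.* Fix $G$ in this Hellinger ball. Let $B$ be the event that all $p_0(X_i)$, $i\le n$, are positive and $\min_{m\le n}\mathcal L_m(G)\le1/2$. Optional stopping gives $P_G^n(B)\le P_0^n(B)/2$. Hence $P_0^n(B)$ is at most twice the total variation distance between $P_0^n$ and $P_G^n$, and so at most $2\sqrt2\,\eta$. By Fubini's theorem and Markov's inequality, with probability at least $1-6\eta$ the event $B$ fails for at least half of the prior mass of the ball. ∎

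**Lemma 4.2.** *Fix a feature map and sets $\mathcal X_n$ with $nP_0(\mathcal X_n^c)\to0$. Put $\psi_n(\theta)=nF_\theta(\mathcal X_n^c)$. Suppose that, for a fixed $L$,*
$$\int_{E_n\cap\{\Delta\le j/\sqrt n\}}e^{-\frac12\int\psi_ndG}\,d\Pi\le b_nj^L\qquad(1\le j\le\sqrt n).$$
*Then for each $M\ge1$ there is an event $A_n$, determined by $X_1,\dots,X_n$, with*
$$P_0(A_n^c)\le Ce^{-cM^2}+nP_0(\mathcal X_n^c),\qquad E_0[1_{A_n}Z_n(E_n)]\le Ce^{CM^2}(b_n+e^{-cn}).$$
*The constants depend only on the feature map and $L$. In particular, $Z_n(E_n)=O_P(b_n+e^{-cn})$.*

*Proof.* Let $A_n$ be the event that $\|n^{-1}\sum_i\phi(X_i)-\Phi(G_0)\|\le M/\sqrt n$ and all $X_i$ lie in $\mathcal X_n$. Hoeffding's inequality gives the first bound. It also gives $P_G^n(A_n)\le Ce^{CM^2-cn\Delta(G)^2}$. In addition, $P_G^n(A_n)\le e^{-\int\psi_ndG}$. Insert the geometric mean of these two bounds in
$$E_0[1_{A_n}Z_n(E_n)]\le\int_{E_n}P_G^n(A_n)\,d\Pi,$$
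and sum over the shells $j-1\le\sqrt n\,\Delta\le j$. The region beyond the last shell contributes the term $e^{-cn}$. ∎

Unless stated otherwise, we take $\mathcal X_n=\mathbb R^{d_0}$, so that $\psi_n=0$.

### 4.2 Prior mass estimates

Let $\Pi^k$ be the prior given $K=k$. Let $\Pi^\infty$ be the DP, with $\gamma_\infty=\gamma$. We write $A\lesssim B$ for $A\le C(1+\gamma_k)^CB$ with $C$ independent of $k$. By (Q.2), such bounds can be averaged over $q$.

Represent $G=\Gamma/S$, where $\Gamma=\sum_jw_j\delta_{\theta_j}$ and $S=\Gamma(\Theta)$. For $k<\infty$ the $w_j$ are i.i.d. Gamma$(\gamma_k/k)$. For $k=\infty$ the pairs $(w_j,\theta_j)$ form a Poisson process with intensity $\gamma w^{-1}e^{-w}dw\,H(d\theta)$.

Put $s=\max(1,\gamma_k)$ for $k<\infty$, and $s=1$ for $k=\infty$. The variable $S$ is independent of $G$, and $P(s\le S\le2s)\ge c$ uniformly in $k$. **In all upper bounds we therefore restrict to $s\le S\le2s$**, at the cost of a constant.

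We use four facts. Note that a gamma variable with shape $\beta$, or any multiple of one, has density at most $\beta/x$ at $x$.

**(F.1)** An expected sum over $r$-tuples of distinct atoms is bounded by integrating each selected atom against $\gamma_kw^{-1}dw\,H(d\theta)$. The other atoms form an independent measure $\Gamma'$. For $k<\infty$ this follows from exchangeability, and $\Gamma'$ has $k-r$ atoms. For $k=\infty$ it is the Mecke formula [9], which is an equality with the Poisson intensity, and $\Gamma'$ is a copy of $\Gamma$.

**(F.2)** Let $Y_x$ be the total mass of the atoms of weight at most $x$. Then $EY_x\le\gamma_kx$. Since $e^v-1\le2v$ on $[0,1]$, also $Ee^{Y_x/x}\le e^{2\gamma_k}$. Hence
$$P(Y_x\ge y)\le e^{2\gamma_k-y/x}.$$

**(F.3)** Let $C_1,\dots,C_L$ be disjoint sets. Suppose that $\|\sum_ja_jv_j\|\ge\sigma\|a\|$ whenever each $v_j$ is an average of $\Phi$ over $C_j$. Then, for every $y$,
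$$P\big(\|\Phi(\Gamma)-y\|\le\epsilon,\ \min_j\Gamma(C_j)\ge x\big)\le\big(2\gamma_k\epsilon/(\sigma x)\big)^L.$$
To see this, condition on the normalized restrictions of $\Gamma$ to the $C_j$ and on its restriction to their complement. The masses $\Gamma(C_j)$ are then independent gamma variables with shapes at most $\gamma_k$. The event confines them to a set of diameter at most $2\epsilon/\sigma$.

**(F.4)** For $k=\infty$ and bounded $\psi\ge0$,
$$\Lambda(\psi):=Ee^{-\int\psi d\Gamma}=\exp\Big(-\gamma\int\log(1+\psi)\,dH\Big).$$
Thus $\Lambda(a\psi)\le a^{-\gamma}\Lambda(\psi)$ for $0<a\le1$. Let $P^\psi$ have density $e^{-\int\psi d\Gamma}/\Lambda(\psi)$. It is the law of $\Gamma(d\theta)/(1+\psi(\theta))$, which is Poisson with intensity $\gamma w^{-1}e^{-(1+\psi(\theta))w}dw\,H(d\theta)$. So the bounds in (F.1)–(F.3) hold under $P^\psi$ as well, with $\Gamma'$ then also of law $P^\psi$.

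**Lemma 4.3.** *For every weak neighborhood $U$ of $G_0$ and every $L$, there is a feature map such that $\Pi^k(G\notin U,\ \Delta\le\epsilon)\lesssim\epsilon^L$ for all $k\le\infty$ and $\epsilon\le1$.*

*Proof.* The laws on $\bar\Theta$ form a compact space. It therefore suffices to prove the bound on a neighborhood of each $G_1\ne G_0$, and to concatenate finitely many feature maps. If $P_{G_1}\ne P_0$, a single feature keeps $\Delta$ away from zero near $G_1$.

Suppose $P_{G_1}=P_0$. We claim that $\{F_\theta:\theta\in\operatorname{supp}G_1\}$ spans an infinite-dimensional space. If not, choose a continuous $v$ with $\int v\,dG_1\ne\int v\,dG_0$. Carathéodory's theorem, applied to $\theta\mapsto(F_\theta,v(\theta))$, gives a finitely supported $G_2\ne G_0$ with $P_{G_2}=P_0$. Its components are absolutely continuous with respect to $\mu$, so its atoms lie in $\Theta$. This contradicts the linear independence in (K.1).

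We can therefore choose $\vartheta_1,\dots,\vartheta_L\in\operatorname{supp}G_1$ with $F_{\vartheta_j}-P_0$ linearly independent. Choose a feature map with $\Phi(G_0)=0$ and $\Phi(\vartheta_j)=e_j$. Small disjoint open neighborhoods $C_j$ of the $\vartheta_j$ satisfy the hypothesis of (F.3) with $\sigma=1/2$. For $G$ near $G_1$ we have $\min_jG(C_j)\ge c$. On the event in question, $\|\Phi(\Gamma)\|\le2s\epsilon$ and $\min_j\Gamma(C_j)\ge cs$. Now apply (F.3). ∎

We turn to measures near $G_0$. After a linear transformation, (K.2) gives a feature map $\Phi_0$ into $\mathbb R^{D+1}$ for which the vectors listed in (K.2) form the standard basis. From now on every feature map contains $\Phi_0$, and also the map of (K.3) when that condition is assumed.

Let $B_i=B(\theta_i^0,\rho)$ with $\rho$ small. For $z=(w_i,\theta_i)_{i\le k_0}$ with $w_i>0$ and $\theta_i\in B_i$, put
$$\Phi(z)=\sum_iw_i\Phi(\theta_i),\qquad d(z,z')=\sum_i\big(|w_i-w_i'|+w_i\|\theta_i-\theta_i'\|\big).$$
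For $w\ge0$, $\|\xi\|\le\rho$ and $l\le k_0$, let $\Psi(z)=\Phi_0(z)+w\Phi_0(\theta_l+\xi)$. Then
$$\|\Psi(z)-\Psi(z')\|\ge c\,d(z,z').\tag{1}$$
Indeed, freeze $\Phi_0$ and its derivative at the true atoms. The difference then has blocks $\big(w_i-w_i',\ (w_i+w1_{i=l})(\theta_i-\theta_i')\big)$. For small $\rho$, the error made by freezing is at most half the norm of this vector.

Define the tube and the volume
$$\mathcal T_\epsilon=\{y:\|y-S\Phi(G_0)\|\le\epsilon S\text{ for some }S\in[s,2s]\},$$
$$V_x(y)=\mathrm{Leb}\{z:\ w_i\ge x,\ \theta_i\in B_i\text{ for all }i,\ \ y+\Phi(z)\in\mathcal T_\epsilon\}.$$

**Lemma 4.4.** *Uniformly in $y$, in $x\le1$ and in bounded $\epsilon$:*

*(a) $V_x(y)\lesssim x^{-dk_0}\epsilon^D$.*

*(b) Under (K.3), with $\kappa_0=d/\{d+N(D+2+dk_0)\}$, for all $t>0$,*
$$\int_t^\infty\!\!\int V_x\big(y+w\Phi(\theta)\big)\,H(d\theta)\,\frac{dw}w\lesssim x^{-dk_0}\epsilon^D(\epsilon/t)^{\kappa_0}.$$

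*Proof.* The tube is covered by $O(1/\epsilon)$ balls of radius $Cs\epsilon$. By (1), the preimage of each ball has volume $\lesssim x^{-dk_0}\epsilon^{D+1}$. This proves (a), and the same bound holds with $\Psi$ in place of $\Phi$.

For (b), dyadic summation reduces us to $w\in[t,2t]$. By (a), we may assume $\tau=\epsilon/t\le1$. Put $\eta=\rho\tau^{\kappa_0/d}$ and split the joint integral over $(z,w,\theta)$ into two parts.

Where $\|\theta-\theta_l\|\le\eta$ for some $l$, substitute $\theta=\theta_l+\xi$. Since $g$ is bounded, the bound for $\Psi$ gives a contribution $\lesssim x^{-dk_0}\epsilon^D\eta^d$.

Elsewhere, fix $\theta$ and partition $\prod_iB_i$ into $O(\eta^{-Ndk_0})$ cells of diameter $c'\eta^N$, with $c'$ small. Within one cell, Taylor's formula and (K.3) give
$$\|\Phi(z)+w\Phi(\theta)-\Phi(z')-w'\Phi(\theta)\|\ge c\eta^N\{d(z,z')+|w-w'|\}.$$
Each pair of a cell and a ball thus accounts for $(z,w)$-volume $\lesssim x^{-dk_0}(\epsilon\eta^{-N})^{D+2}$. The total contribution is $\lesssim x^{-dk_0}\epsilon^D\tau\,\eta^{-N(D+2+dk_0)}$. Our choice of $\eta$ makes both parts of the required order. ∎

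From now on, $U=\{G:G(B_i)>p_*/2\text{ for all }i\}$. For $G\in U$, call the heaviest atom in each $B_i$ *leading*. Let $\Gamma'$ be $\Gamma$ with the leading atoms removed, and put $\tilde R=\Gamma'(\Theta)/S$. Then $R\le\tilde R$, with equality when $R\le p_*/4$. By (1) with $w=0$,
$$\mathcal D(G)\le C\{\Delta(G)+\tilde R(G)\}.\tag{2}$$
By (F.1), for any function $\Xi\ge0$,
$$E\big[\Xi(\Gamma');\ G\in U,\ \Delta\le\epsilon,\ s\le S\le2s,\ \text{leading }w_i\ge x\big]\lesssim x^{-k_0}E\big[\Xi(\Gamma')V_x(\Phi(\Gamma'))\big].\tag{3}$$
On the right, $\Gamma'$ has the law described in (F.1).

### 4.3 Proof of Theorem 3.1

**Step 1: the denominator.** We use $(\sqrt{\sum a_i}-\sqrt{\sum b_i})^2\le\sum(\sqrt{a_i}-\sqrt{b_i})^2$. With (K.2), it shows that measures with $k_0$ atoms and small $\mathcal D(G)$ satisfy
$$h(p_G,p_0)\le C\mathcal D(G).\tag{4}$$
Hence $\Pi(h(p_G,p_0)\le\epsilon)\ge c\epsilon^D$ for small $\epsilon$. Lemma 4.1 gives $1/Z_n=O_P(n^{D/2})$.

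**Step 2: a bound uniform in $k$.** For $k\ge k_0$ and any set $\mathcal N$,
$$P(G\in U,\ \Delta\le\epsilon,\ s\le S\le2s,\ \Gamma'\in\mathcal N)\lesssim\epsilon^DP(\Gamma'\in\mathcal N)^{1/2}.\tag{5}$$
If all leading weights are at least $p_*/32$, this follows from (3) and Lemma 4.4(a).

Otherwise the smallest leading weight lies in $[x,2x)$, with $x=2^{-l}p_*/32$ and $l\ge1$. Then $Y_{2x}(\Gamma')\ge p_*s/4$, which by (F.2) has probability at most $e^{-p_*/(16x)}$. By (3) and the Cauchy–Schwarz inequality, this case contributes
$$\lesssim\epsilon^D\,x^{-(D+1)}e^{-p_*/(32x)}P(\Gamma'\in\mathcal N)^{1/2}.$$
The sum over $l$ converges, which proves (5).

**Step 3: part (a).** Let $v\ge0$ be continuous on $\bar\Theta$ and vanish exactly at the true atoms. Put
$$U_\eta=U\cap\Big\{\int v\,dG<\eta\Big\},\qquad \mathcal N=\Big\{\int v\,d\Gamma'\le2s\eta\Big\}.$$
For each $k>k_0$, we have $P(\Gamma'\in\mathcal N)\to0$ as $\eta\to0$. By (5), (Q.2) and dominated convergence,
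$$\Pi(K>k_0,\ G\in U_\eta,\ \Delta\le\epsilon)\le b(\eta)\epsilon^D,\qquad b(\eta)\to0.$$
Here the feature map is $\Phi_0$, which does not depend on $\eta$.

Apply Lemma 4.2 to this set. Separately, Lemmas 4.2 and 4.3 give $Z_n(U_\eta^c)=O_P(n^{-(D+1)/2})$ for each fixed $\eta$. The set $U_\eta^c$ contains $\{K<k_0\}$. Letting $n\to\infty$, then $\eta\to0$, then $M\to\infty$, we obtain $Z_n(K\ne k_0)=o_P(n^{-D/2})$. Together with Step 1 this proves (a), and also $\Pi_n(U)\to1$.

**Step 4: parts (b) and (c).** Let $E_n=\{K=k_0,\ G\in U,\ \Delta>M_n/\sqrt n\}$. Its intersection with $\{\Delta\le j/\sqrt n\}$ is empty unless $j>M_n$. By (5), this intersection has prior mass at most $Cn^{-D/2}j^{D+1}/M_n$. Lemma 4.2 gives $\Pi_n(E_n)\to0$. On $\{K=k_0\}\cap U$ we have $W_1\le C\|u-u_0\|\le C\Delta$ by (1). This proves (b).

Conditionally on $\{K=k_0\}\cap U$, the posterior is that of a parametric model in $u$. We use [18, Theorem 10.1], which gives the limit in (c) under four conditions.

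- *Differentiability in quadratic mean at $u_0$.* This holds for the joint law of label and observation, and it passes to marginals [10].
- *Nonsingular information.* The derivative of $u\mapsto\Phi_0(G_u)$ at $u_0$ equals $E_0[\phi\dot\ell^{\top}]$, and it is injective by (K.2).
- *Uniformly consistent tests against $\|u-u_0\|\ge\epsilon$.* The sample mean of $\phi$ provides them, by (1).
- *A prior density that is continuous and positive at $u_0$.* This is assumed.

The conditioning event has posterior probability tending to one, so (c) follows.

**Step 5: part (d).** We first find a feature map and $a_0>0$ such that
$$\Pi(K\ne k_0,\ \Delta\le\epsilon)\le C\epsilon^{D+a_0}.\tag{6}$$
By Lemma 4.3, we need only consider $k>k_0$, $G\in U$ and small $\epsilon$.

Suppose that all atoms of $\Gamma'$ have weight at most $\sqrt\epsilon$. The law of $\Gamma'$ gives this event probability at most
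$$P(\Gamma'(\Theta)\le\epsilon^{1/4})+P(Y_{\sqrt\epsilon}\ge\epsilon^{1/4})\le2\epsilon^{\beta/4}+\gamma_k\epsilon^{1/4},$$
where $\beta=\inf_k\gamma_k/(k_0+1)$ is a lower bound for the shape of $\Gamma'(\Theta)$. Now apply (5).

Otherwise $\Gamma'$ has an atom heavier than $\sqrt\epsilon$. By (F.2), the leading weights are at least $x=\epsilon^\delta$, except on an event of probability at most $e^{-c\epsilon^{-\delta}}$. Apply (3), then (F.1) to the extra atom, then Lemma 4.4(b). The resulting bound is $\lesssim\epsilon^{D+\kappa_0/2-\delta(D+1)}$. A small $\delta$ proves (6).

Now take $n=2^l$ and $M=(\log n)^{1/4}$ in Lemma 4.2, so that $\sum_lP_0(A_n^c)<\infty$. The supermartingale maximal inequality gives
$$P_0\Big(A_n,\ \sup_{m\ge n}Z_m(K\ne k_0)>n^{-D/2-a_0/4}\Big)\le n^{-a_0/4+o(1)}.$$
Lemma 4.1 with $\eta=n^{-a_0/(8D)}$ gives $\min_{m\le2n}Z_m\ge cn^{-D/2-a_0/8}$, except with probability $6\eta$. All these probabilities are summable in $l$. The Borel–Cantelli lemma proves (d) with $a=a_0/8$. ∎

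### 4.4 Proof of Theorem 3.2

Here $k=\infty$ and $s=1$. For bounded $\psi\ge0$, put
$$J(E)=\int_{E\cap U\cap\{\Delta\le\epsilon\}}e^{-\int\psi\,dG}\,d\Pi .$$

**Lemma 4.5.** *Under (K.3) there are a feature map and $\kappa,C>0$ such that, for all such $\psi$ and all $\epsilon,t\in(0,1]$,*
$$J(\tilde R\le t)\le C\epsilon^D\Lambda(\psi+1/t)\qquad\text{if }t\le p_*/4\text{ or }t=\epsilon,\tag{7}$$
$$J(\tilde R>t)\le C\epsilon^D\Lambda(\psi+1/\epsilon)\,(\epsilon/t)^\kappa.\tag{8}$$

*Proof.* On $1\le S\le2$ we have $\int\psi\,dG\ge\frac12\int\psi\,d\Gamma$. So $J\le C\Lambda(\psi/2)$ always, which proves (7) when $t=\epsilon>p_*/4$.

If $\tilde R\le t\le p_*/4$, the leading weights are at least $p_*/4$ and $\Gamma'(\Theta)\le2t$. Then (3) and Lemma 4.4(a) give the bound $C\epsilon^D\Lambda(\psi/2+1/t)$. This proves (7).

By (7) and dyadic summation, it remains to bound $J(t<\tilde R\le2t)$ by the right side of (8) when $\tau=\epsilon/t\le1$. Fix a small $\delta>0$ and a large $L$, to be chosen at the end.

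**Step 1: removing the leading atoms.** Put $x=p_*\tau^\delta/4$. A leading weight can fall below $x$ only if $t>p_*/8$ and $Y_x\ge p_*/2$. By (F.2) under $P^{\psi/2}$, this case contributes at most
$$C\Lambda(\psi/2)e^{-2\tau^{-\delta}}\le C\epsilon^{-\gamma}\Lambda(\psi+1/\epsilon)e^{-2\tau^{-\delta}}.$$
This is small enough, because here $\tau\le8\epsilon/p_*$.

For the rest, put $\psi'=\psi/2+1/t$. By (3) and (F.4), it contributes at most
$$Cx^{-k_0}\Lambda(\psi')\,E^{\psi'}\big[V_x(\Phi(\Gamma'));\ t<\Gamma'(\Theta)\le4t\big].\tag{9}$$
Note that $\Lambda(\psi')\le C\tau^{-\gamma}\Lambda(\psi+1/\epsilon)$.

**Step 2: a dichotomy for $\Gamma'$.** Choose a compact $\Theta_1\subset\Theta$ with $H(\Theta_1^c)\le\delta/2$. Choose $\eta$ so that every ball of radius $2\eta$ has $H$-mass at most $\delta/(2L)$.

The $\eta$-separated $L$-tuples in $\Theta_1$ form a compact set. By (K.1), we can add features so that the matrix $[\Phi(\vartheta_1),\dots,\Phi(\vartheta_L)]$ has smallest singular value at least $2\sigma>0$ for all such tuples. Partition $\Theta_1$ into $m$ cells of diameter at most $\eta$, on each of which $\Phi$ varies by at most $\sigma/\sqrt L$. Mark one point in each cell.

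Call a cell *heavy* if its $\Gamma'$-mass exceeds $\epsilon\tau^{-\delta}/m$. Call $\Gamma'$ *spread* if some $L$ heavy cells have $\eta$-separated marks. Such cells satisfy the hypothesis of (F.3).

If $\Gamma'$ is not spread, a maximal $\eta$-separated set of heavy marks has fewer than $L$ points. Let $W$ be the union of $\Theta_1^c$ and the balls of radius $2\eta$ around these points. Then $W$ belongs to a fixed finite family, and
$$H(W)\le\delta,\qquad\Gamma'(W^c)\le\epsilon\tau^{-\delta}.\tag{10}$$

**Step 3: three cases in (9).**

*(i) No atom of $\Gamma'$ is heavier than $t\tau^\delta$.* Then $Y_{t\tau^\delta}>t$. By (F.2) and Lemma 4.4(a), this part of the expectation is at most $Cx^{-dk_0}\epsilon^De^{-\tau^{-\delta}}$.

*(ii) $\Gamma'$ is spread.* Exchange the expectation with the integral over $z$. Since $\|\Phi(\Gamma')\|\le Ct$, only those $z$ with $\Phi(z)\in\mathcal T_{Ct}$ matter. They have volume at most $Cx^{-dk_0}t^D$.

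For fixed $z$, the vector $\Phi(\Gamma')$ must lie both in a translate of $\mathcal T_\epsilon$ and in a ball of radius $Ct$. As $\Phi(G_0)\ne0$, this intersection is covered by $C/\tau$ balls of radius $C\epsilon$. By (F.3), each ball has probability at most $C\tau^{\delta L}$ on the spread event. This part is therefore at most $Cx^{-dk_0}\epsilon^D\tau^{\delta L-D-1}$.

*(iii) Some atom is heavier than $t\tau^\delta$, and (10) holds.* Select that atom by (F.1). The remaining atoms still satisfy (10). By Lemma 4.4(b), for each $W$ this part is at most
$$Cx^{-dk_0}\epsilon^D\tau^{(1-\delta)\kappa_0}\,P^{\psi'}\big(\Gamma(W^c)\le\epsilon\tau^{-\delta}\big).$$
Moreover,
$$\Lambda(\psi')\,P^{\psi'}\big(\Gamma(W^c)\le\epsilon\tau^{-\delta}\big)\le e\,\Lambda\big(\psi'+\tau^\delta\epsilon^{-1}1_{W^c}\big)\le C\tau^{-2\gamma\delta}\Lambda(\psi+1/\epsilon).$$
For the last step, divide $1+\psi'+\tau^\delta\epsilon^{-1}1_{W^c}$ by $1+\psi+1/\epsilon$. The ratio is at least $\tau^\delta/2$ on $W^c$ and at least $\tau/2$ on $W$, and $H(W)\le\delta$.

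Altogether, (9) is at most $C\epsilon^D\Lambda(\psi+1/\epsilon)$ times
$$\tau^{-\delta(D+1)}\Big(\tau^{-\gamma}e^{-\tau^{-\delta}}+\tau^{\delta L-D-1-\gamma}+\tau^{(1-\delta)\kappa_0-2\gamma\delta}\Big).$$
The exponent $\kappa_0$ does not depend on $\delta$ or $L$. Taking first $\delta$ small and then $L$ large proves (8) with $\kappa=\kappa_0/2$. ∎

For sets $\mathcal X_n$ and functions $\psi_n$ as in Lemma 4.2, define
$$\chi_n(\theta)=1+\Big(\int_{\mathcal X_n}f_\theta^2/p_0\,d\mu\Big)^{1/2},\qquad\bar\psi_n=\min\{\sqrt n\,\chi_n+\psi_n,\ 2n\}.$$

**Lemma 4.6.** $1/Z_n=O_P\big(n^{D/2}/\Lambda(\bar\psi_n)\big)$.

*Proof.* Fix $\eta\in(0,1)$. Consider the event that $\Gamma=S_0G_1+\Gamma'$, where $S_0\in[1,2]$, the probability measure $G_1$ has $k_0$ atoms, and
$$\mathcal D(G_1)\le\eta/\sqrt n,\qquad\int\bar\psi_n\,d\Gamma'\le\eta^2.$$
Since $\Gamma'(\Theta)\le\eta^2/\sqrt n$, this decomposition is unique for large $n$. By the Mecke formula and (Q.1), the event has probability at least $c(\eta/\sqrt n)^DP(\int\bar\psi_nd\Gamma\le\eta^2)$. By (F.4),
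$$P\Big(\int\bar\psi_nd\Gamma\le\eta^2\Big)\ge\Lambda(\bar\psi_n)\,P^{\bar\psi_n}\Big(\int\bar\psi_nd\Gamma\le\eta^2\Big)\ge\Lambda(\bar\psi_n)\,P(S\le\eta^2).$$

We next bound the Hellinger distance on this event. Split $\Gamma'=\Gamma_1+\Gamma_2$, where $\Gamma_2$ is the restriction to $\{\bar\psi_n=2n\}$. We pass from $\sqrt{Sp_G}$ to $\sqrt{Sp_0}$ in four moves, each of size at most $C\eta/\sqrt n$ in $L^2(\mu)$.

1. Replace $G_1$ by $G_0$. Use (4), noting that a common nonnegative summand only reduces differences of square roots.
2. Drop $\Gamma_2$, whose mass is at most $\eta^2/n$.
3. Drop $\Gamma_1$. By Minkowski's inequality, the squared cost is at most
$$\int_{\mathcal X_n}\frac{p_{\Gamma_1}^2}{p_0}\,d\mu+\int_{\mathcal X_n^c}p_{\Gamma_1}\,d\mu\le\Big(\int\chi_n\,d\Gamma_1\Big)^2+\frac1n\int\psi_n\,d\Gamma_1\le\frac{2\eta^2}n.$$
4. Replace $S_0$ by $S$.

Thus $h(p_G,p_0)\le C\eta/\sqrt n$, and Lemma 4.1 applies. ∎

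**Proof of part (a).** We have $\Lambda(\bar\psi_n)\ge(3n)^{-\gamma}$. Lemmas 4.2 and 4.3 show that the complement of any neighborhood of $G_0$ has numerator $O_P(n^{-L})$ for every $L$. Lemma 4.6 finishes the proof.

**A general rate.** Assume (K.3), and put
$$\ell_n=\int\log\frac{\bar\psi_n}{\sqrt n+\psi_n}\,dH .$$
The integrand lies in $[0,\log(2\sqrt n)]$, and $\Lambda(\psi_n+\sqrt n)\le e^{\gamma\ell_n}\Lambda(\bar\psi_n)$.

Let $1\le r_n\le\sqrt n$ and $E_n=U\cap\{\max(\tilde R,\Delta)>r_n/\sqrt n\}$. Apply Lemma 4.5 with $\psi=\psi_n/2$ and $\epsilon=j/\sqrt n$. For $j\le r_n$, use (8) with $t=r_n/\sqrt n$. For $j>r_n$, add (7) and (8) with $t=\epsilon$, and use $1\le(j/r_n)^\kappa$. This verifies the hypothesis of Lemma 4.2 with
$$b_n=Cn^{-D/2}\Lambda(\psi_n+\sqrt n)\,r_n^{-\kappa}.$$
By (2), Lemma 4.6 and part (a),
$$\Pi_n\big(\mathcal D(G)>Cr_n/\sqrt n\big)=O_P\big(e^{\gamma\ell_n}r_n^{-\kappa}\big)+o_P(1).\tag{11}$$

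**Proof of part (b).** Take $\mathcal X_n=\mathbb R^{d_0}$. By (Q.3), $\ell_n$ is bounded, so (11) gives the upper bound. Also, $1/Z_n=O_P(n^{(D+\gamma)/2})$. Inequality (7) with $\psi=0$ and $t=1/(M_n\sqrt n)$, together with Lemma 4.2, gives
$$Z_n(U\cap\{R\le t\})=O_P\big(M_n^{-\gamma}n^{-(D+\gamma)/2}+e^{-cn}\big).$$
This proves the lower bound on $R$.

**Proof of part (c).** Take $\mathcal X_n=\{p_0\ge n^{-1}e^{-\sqrt{\log n}}\}$. Splitting at the radius $C\sqrt{\log n}$ shows that $nP_0(\mathcal X_n^c)\to0$.

Fix $\theta=(m,\Sigma)$, and put
$$Q_\theta(y)=\tfrac12y^\top\Sigma^{-1}y,\qquad Q_0=\min_iQ_{\theta_i^0},\qquad r=\min_{y\ne0}\frac{Q_\theta(y)}{Q_0(y)}.$$
Uniformly on $\|y\|\le C\sqrt{\log n}$, we have $f_\theta=e^{-Q_\theta}n^{o(1)}$ and $p_0=e^{-Q_0}n^{o(1)}$. On $\mathcal X_n$ we have $Q_0\le(1+o(1))\log n$. Therefore
$$\sqrt n\,\chi_n(\theta)\le n^{\max(1/2,\,1-r)+o(1)}.$$

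For $\delta'>0$, take the point $y$ on a minimizing ray with $Q_0(y)=(1+\delta')\log n$. The unit ball around $y$ eventually lies outside $\mathcal X_n$, and it has $F_\theta$-mass $n^{-r(1+\delta')+o(1)}$. Hence $\psi_n(\theta)\ge n^{1-r-o(1)}$.

So the integrand of $\ell_n$ is $o(\log n)$ for each $\theta$. Dominated convergence gives $\ell_n=o(\log n)$. Taking $r_n=n^{\delta/2}$ in (11), for $\delta\le1$, completes the proof. ∎

## Appendix A: Proof of Proposition 2.1

First-order identifiability provides a map $\Phi_0$ as in Section 4.2. For $\phi\in\mathcal C$, let $r_\phi(\theta_1,\dots,\theta_{k_0},\theta)$ be the determinant of the matrix in (K.3) for the feature map $(\Phi_0,\int\phi\,dF_\cdot)$. The entries are bounded, so the smallest singular value is at least $c|r_\phi|$. It thus suffices to find finitely many $\phi$ with
$$\max_\phi|r_\phi|\ge c\min\{1,\min_i\|\theta-\theta_i\|\}^N .$$

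For $\theta_i$ near $\theta_i^0$, all the $r_\phi$ vanish exactly when $F_\theta$ lies in the span of the $F_{\theta_i}$ and $\partial_jF_{\theta_i}$. By first-order identifiability and (K.1), this happens only for $\theta\in\{\theta_1,\dots,\theta_{k_0}\}$, even if $\theta$ ranges over $\bar\Theta$. Compactness therefore gives the bound when $\theta$ stays a fixed distance from the true atoms and the $\theta_i$ are close enough to them. It remains to treat $\theta$ near some $\theta_l^0$.

In case (i), choose $\phi$ so that $\int\phi\,dF_\theta$ has value zero, gradient zero and identity Hessian at every true atom. Subtract from the last column its first-order Taylor polynomial at $\theta_l$, which is a combination of the other columns. This gives $|r_\phi|=(\frac12+o(1))\|\theta-\theta_l\|^2$ as the neighborhoods shrink. So $N=2$ works.

In case (ii), the ring of functions analytic near a compact box is Noetherian [4]. Hence finitely many $r_\phi$ have common zero set $\{\theta=\theta_l\}$ on a box around $(\theta_1^0,\dots,\theta_{k_0}^0,\theta_l^0)$. Łojasiewicz's inequality [2] states that, on a compact set, an analytic function dominates in absolute value a constant times a power of the distance to its zero set. Apply it to $\sum r_\phi^2$ on a smaller box. ∎

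## Appendix B: Proof of Proposition 3.1

Let $\mu$ be Lebesgue measure on $[0,1]$, and let $g_1,g_2$ be the first two Rademacher functions. Put
$$e_\theta(x)=e^{-3}\Big(e^{(\theta+2)x}-\int_0^1e^{(\theta+2)y}dy\Big),\qquad f_\theta=1+\tfrac14\{\theta g_1+b(\theta)g_2+a(\theta)e_\theta\}.$$
Let $I_l=[4^{-l},2\cdot4^{-l}]$ for $l\ge1$. We take $a,b\in C^\infty$ with $|a|,|b|\le\theta^2/100$ and $a>0$ away from $0$, such that
$$b(\theta)=\tau_l\theta\quad\text{and}\quad a(\theta)\le1/N_l\qquad\text{for }|\theta|\in I_l.$$
Sums of bump functions provide such a $b$ if the $\tau_l\in(0,1)$ decrease fast enough. They provide such an $a$ for any sequence $N_l$. We fix $b$ now and choose the $N_l$ below.

**Step 1: the hypotheses hold.** On $[0,1/4)$ the functions $g_1,g_2$ are constant. There the functions $1$, $e^{(\theta+2)x}$ and $xe^{(\theta+2)x}$, for distinct $\theta$, are linearly independent. Since $a(\theta)>0$ for $\theta\ne0$, a linear relation among the $f_\theta$ and $\partial f_\theta$ can involve only $\theta=0$. At $\theta=0$ these functions are $1$ and $g_1/4$, which are independent. So the kernel is identifiable in order one. The remaining conditions follow from smoothness and $1/2\le f_\theta\le3/2$.

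**Step 2: an event that recurs.** The law $P_0$ is uniform, whatever the choice of $a$. Put
$$D_n(M)=\Big\{\Big|\sum_{i\le n}g_1(X_i)\Big|\le\sqrt n,\ \ \sum_{i\le n}g_2(X_i)\ge M\sqrt n\Big\}.$$
By the central limit theorem and the Hewitt–Savage law, for each $M$ this event almost surely occurs infinitely often.

**Step 3: the evidence on $D_n(M)$.** We use $v-v^2\le\log(1+v)\le v-v^2/4$ for $|v|\le1/2$. For one component it gives
$$\log\mathcal L_n(\delta_\theta)\le|\theta|\sqrt n/4-n\theta^2/100.$$
Hence $Z_n(K=1)\le Cn^{-1/2}$.

Now let $G=p\delta_{\theta_1}+(1-p)\delta_{\theta_2}$, with $\theta_1\in I_l$, $\theta_2\in-I_l$ and
$$m=p\theta_1+(1-p)\theta_2\in[n^{-1/2},2n^{-1/2}].$$
These measures have prior mass at least $c_ln^{-1/2}$ for $n\ge n_l$. Their densities lie within $1/(4N_l)$ of $1+\frac m4(g_1+\tau_lg_2)$. So for $n\le N_l$ we have $\log\mathcal L_n(G)\ge\tau_lM/4-3$. Consequently,
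$$\frac{\Pi_n(K=2)}{\Pi_n(K=1)}\ge\frac{c_l}{C}\,e^{\tau_lM/4-3}\qquad\text{on }D_n(M),\quad n_l\le n\le N_l .$$
The constants $c_l$, $n_l$ and $C$ do not depend on $a$.

**Step 4: choice of $N_l$.** Choose $M_l$ so that the last bound exceeds $l$. By Step 2, we can choose $N_l$ so that, with probability at least $1-2^{-l}$, the event $D_n(M_l)$ occurs for some $n\in[\max(l,n_l),N_l]$. By the Borel–Cantelli lemma, the posterior odds of $K=2$ against $K=1$ are almost surely unbounded. ∎
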